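\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\htw}{\operatorname{htw}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\rec}[1]{\leftrightarrow_{#1}}

\title{Recognizing $H$-Graphs with Hosts of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $H$ is a \emph{host} of a graph $G$ if $G$ is an intersection graph of connected subgraphs of $H$. The graphs with a host of treewidth at most one are the chordal graphs. Those with a host of treewidth at most $k$ have been studied since 1990, and they form the union of the classes of $H$-graphs over all $H$ of treewidth at most $k$. We determine the complexity of recognizing them for every $k$.
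\begin{itemize}
\item Recognition is \NP-complete for $k\in\{2,3\}$ and \PSPACE-complete for every fixed $k\ge4$. For $k\le3$, hosts of polynomial size always suffice. For $k\ge4$, some $n$-vertex graphs need hosts with $2^{\Omega(\sqrt n)}$ nodes. Thus, unless $\NP=\PSPACE$, this generalization of chordal graphs has no short certificates of membership of any kind, in contrast to string graphs.
\item Both phenomena have a threshold at twice the width. Every graph with a host of treewidth $k$ has a host of treewidth at most $2k-1$ with $\Oh(kn^2)$ nodes. For large $k$, however, \PSPACE-hardness and the exponential lower bound persist when treewidth $2k-k^{0.99}$ is allowed.
\end{itemize}
\end{abstract}

\section{Introduction}

A \emph{representation} of a graph $G$ on a graph $H$ assigns to each vertex $v$ of $G$ a nonempty set $M_v\subseteq V(H)$, the \emph{model} of $v$, such that
\begin{itemize}
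\item every model induces a connected subgraph of $H$, and
\item distinct vertices $u,v$ are adjacent exactly when $M_u\cap M_v\neq\emptyset$.
\end{itemize}
We then call $H$ a \emph{host} of $G$; in the terminology of Lee~\cite{Lee}, $G$ is a region intersection graph over $H$. Restricting the host gives several classical graph classes. Paths yield the interval graphs, cycles the circular-arc graphs, trees the chordal graphs~\cite{Gavril}, and planar graphs the string graphs. Bir\'o, Hujter, and Tuza~\cite{BHT} call $G$ an \emph{$H$-graph} if some subdivision of $H$ is a host of $G$.

The algorithmic study of $H$-graphs usually takes the size of $H$ as its parameter. A more general choice is the treewidth of $H$, since it treats all chordal graphs as equally simple. We define the \emph{host treewidth} $\htw(G)$ as the smallest treewidth of a host of $G$. For $k\ge 1$, we have $\htw(G)\le k$ if and only if $G$ is an $H$-graph for some simple graph $H$ of treewidth at most $k$. These classes were studied by Scheffler~\cite{Scheffler} and by Bodlaender, Gustedt, and Telle~\cite{BGT}. They arise in register allocation, because control-flow graphs of structured programs have small treewidth~\cite{Thorup}. They are also a standard source of graphs of bounded tree-independence number~\cite{DMS,DFGKM}.

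Much is known about recognition for other families of hosts. For a tree $T$, the $T$-graphs can be recognized in \textsf{XP} time in the size of $T$~\cite{CTVZ}. Chaplick, Golovach, Hartmann, and Knop~\cite{CGHK} gave an \textsf{FPT} algorithm for \emph{proper} $T$-graphs, where no model may contain another. Recognition is \NP-complete for every fixed connected $H$ with two different cycles, and also when $H$ ranges over all unicyclic graphs~\cite{Beyond}. String graphs may need exponentially large representations~\cite{KM}, and yet their recognition is \NP-complete~\cite{Kratochvil,SSS}. For the related tree-independence number, testing for a fixed value $k\ge4$ is \NP-complete~\cite{DFGKM}. All of these problems lie in \NP. For host treewidth, the case $k=1$ is the linear-time recognition of chordal graphs~\cite{RTL}, and we are not aware of an earlier classification for any $k\ge2$.

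\subparagraph{Our Contribution.}
Our main result settles all the remaining values of $k$.

\begin{theorem}\label{thm:main}
Fix $k\ge2$. Deciding whether $\htw(G)\le k$ is \NP-complete if $k\le3$, and \PSPACE-complete if $k\ge4$. For $k\ge4$, it is \PSPACE-hard even to distinguish graphs with a host of pathwidth at most $k$ from graphs with $\htw(G)>k$, and even if $V(G)$ is a union of $5k+2$ cliques.
\end{theorem}

The proof rests on a correspondence between hosts and \emph{recoloring}, the problem of turning one proper coloring into another by changing one vertex at a time. A separator of $k$ nodes in the host covers the vertices that cross it by $k$ cliques, so it gives a $k$-coloring in the complement of $G$. Moving the separator along the host recolors these vertices. We use this in three steps.

In Section~\ref{sec:blueprints}, we introduce \emph{blueprints}. A blueprint is a description of polynomial size in which the long stretches of a host are replaced by the colorings at their two ends. We characterize host treewidth by blueprints whose pairs of colorings can be recolored into each other. In Section~\ref{sec:finding}, this characterization gives all our upper bounds. In Section~\ref{sec:hard}, we show conversely that $\Oh(k)$ additional vertices force every host to spell out a recoloring sequence. The jump between $k=3$ and $k=4$ then comes from the corresponding jump for recoloring~\cite{CHJ,BC}.

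\medskip
Theorem~\ref{thm:main} does not depend on insisting on the exact width. The problem stays \PSPACE-hard almost until the width may be doubled, and at that point it falls into \NP.

\begin{theorem}\label{thm:gap}
For every fixed $k\ge2$, some language in \NP\ contains every graph with $\htw(G)\le k$ and no graph with $\htw(G)>2k-1$. On the other hand, there is a constant $k_0$ such that, for every fixed $k\ge k_0$, it is \PSPACE-hard to distinguish graphs with a host of pathwidth at most $k$ from graphs with $\htw(G)>2k-k^{0.99}$.
\end{theorem}

The size of hosts shows the same behavior, without any assumption from complexity theory.

\begin{theorem}\label{thm:size}
Fix $k\ge2$.
\begin{enumerate}
\item Every $n$-vertex graph with $\htw(G)\le k$ has a host of treewidth at most $2k-1$ with $\Oh(kn^2)$ nodes. If $k\le3$, it also has a host of treewidth at most $k$ with $\Oh(n^4)$ nodes.
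\item If $k\ge4$, then for infinitely many $n$ there is an $n$-vertex graph that has a host of pathwidth at most $k$, but all of whose hosts of treewidth at most $k$ have $2^{\Omega(\sqrt n)}$ nodes. If $k\ge k_0$, the bound can be made to hold for all hosts of treewidth at most $2k-k^{0.99}$.
\end{enumerate}
\end{theorem}

The bound $2k-1$ mirrors the known fact that any two $k$-colorings can be recolored into each other with $2k-1$ colors; see~\cite{Cereceda}. Hirahara and Ohsaka found a factor-two threshold for set cover reconfiguration~\cite{HOcover}, and a threshold between \PSPACE-hardness and membership in \NP\ for reconfiguration of constraint satisfaction problems~\cite{HOcsp}. We do not use their results.

\section{Preliminaries}

\subparagraph{General Notation.}
Graphs are finite, simple, and undirected. We write $[k]=\{1,\dots,k\}$, and $\overline G[U]$ for the complement of the subgraph of $G$ induced by $U$. Cliques may be empty. A set is \emph{connected} if it induces a connected subgraph.

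\subparagraph{Hosts.}
Following~\cite{CGHK}, we speak of \emph{vertices} of $G$ and \emph{nodes} of a host $H$, and we put $V_x=\{v\in V(G)\mid x\in M_v\}$. We say that $x$ \emph{carries} the vertices of $V_x$. We build hosts by specifying what each node carries. This defines a representation if and only if
\begin{enumerate}
\item[(R1)] each node carries a clique of $G$,
\item[(R2)] for each vertex, the nodes carrying it form a nonempty connected set, and
\item[(R3)] for each edge of $G$, some node carries both its ends.
\end{enumerate}

\subparagraph{Tree Decompositions.}
We use the usual notions of tree and path decompositions. Let $(T,\{X_t\})$ be a tree decomposition of $H$, and let $M\subseteq V(H)$ be nonempty and connected. Then the tree nodes whose bags meet $M$ form a subtree of $T$, and $M$ meets $X_s\cap X_t$ for every edge $st$ of that subtree. For $M=M_v$ we denote the subtree by $T_v$. Pairwise intersecting subtrees of a tree have a common node (the Helly property).

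A decomposition of width $k$ is \emph{smooth} if every bag has exactly $k+1$ nodes and adjacent bags share exactly $k$ nodes. Every graph of treewidth at most $k$ with at least $k+1$ nodes has such a decomposition, with $|V(H)|-k$ bags~\cite{Bodlaender}. We add isolated nodes to a host whenever it is too small for this.

\subparagraph{Recoloring.}
A \emph{$k$-coloring} of a graph $F$ is a map $V(F)\to[k]$ that gives adjacent vertices different colors. A \emph{$k$-recoloring sequence} with $r$ \emph{steps} is a sequence $f_0,\dots,f_r$ of $k$-colorings in which consecutive terms differ on at most one vertex. We write $f\rec{k}g$ if such a sequence leads from $f$ to $g$. We need two published results.

\begin{theorem}[Cereceda, van den Heuvel, and Johnson~\cite{CHJ}]\label{thm:three}
If $k\le3$ and $f\rec{k}g$ in an $n$-vertex graph, then $\Oh(n^2)$ steps suffice.
\end{theorem}

For $k=2$ this is immediate, as only isolated vertices can change their color.

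\begin{theorem}[Bonsma and Cereceda~\cite{BC}]\label{thm:four}
Fix $k\ge4$. Deciding whether $f\rec{k}g$ is \PSPACE-complete. Moreover, for every $N$ there is a graph with $\Oh(N^2)$ vertices and two $k$-colorings $f\rec{k}g$ between which every $k$-recoloring sequence has $\Omega(2^N)$ steps.
\end{theorem}

\begin{observation}\label{obs:basic}
Let $f$ and $g$ be $k$-colorings of an $n$-vertex graph.
\begin{enumerate}
\item[(a)] If $f(u)\neq g(v)$ whenever $u$ and $v$ are adjacent, then $f\rec{k}g$ in at most $n$ steps.
\item[(b)] If $w>k$ and $\pi\colon[k]\to[w]$ is injective, then $f\rec{w}\pi\circ f$ in at most $2kn$ steps.
\end{enumerate}
\end{observation}
\begin{proof}
For (a), change the vertices in any order. For (b), treat the classes $f^{-1}(c)$ in turn. If another class currently has color $\pi(c)$, move that class to an unused color. Then move $f^{-1}(c)$ to $\pi(c)$. Since $\pi$ is injective, a class that has been treated never moves again.
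\end{proof}

\section{Blueprints of Representations}\label{sec:blueprints}

A host may contain long stretches along which no model begins or ends. As Theorem~\ref{thm:size} shows, such stretches cannot always be shortened. We therefore record only their two ends.

A \emph{$k$-list} of $G$ is a tuple $\XX=(C_0,\dots,C_k)$ of cliques. For example, the sets $V_x$ of the nodes in a bag of size $k+1$ form a $k$-list. Let $U\subseteq V(G)$. A map $f\colon U\to[k]$ is \emph{induced by $\XX$ via} an injection $\iota\colon[k]\to\{0,\dots,k\}$ if $v\in C_{\iota(f(v))}$ for all $v\in U$. Such a map is a $k$-coloring of $\overline G[U]$. If $f$ is induced by $\XX$, then so is $\pi\circ f$ for every permutation $\pi$ of $[k]$.

Our first lemma says that passing through one bag amounts to recoloring.

\begin{lemma}\label{lem:switch}
If $f,g\colon U\to[k]$ are induced by the same $k$-list, then there is a permutation $\pi$ of $[k]$ such that $f\rec{k}\pi\circ g$ in $\overline G[U]$, in at most $2|U|$ steps.
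\end{lemma}
\begin{proof}
Let $f$ and $g$ be induced via $\iota$ and $\kappa$. The images of these injections share at least $k-1$ indices. After permuting the colors of $g$, we may thus assume that $\iota$ and $\kappa$ agree on all colors except possibly one color $c$.

For $v\in U$, let $h(v)$ be a color $d\neq c$ with $v\in C_{\iota(d)}$ if there is one, and let $h(v)=c$ otherwise. In the second case $f(v)=g(v)=c$, so $v\in C_{\iota(c)}\cap C_{\kappa(c)}$. Hence $h$ is induced both via $\iota$ and via $\kappa$. Two colorings induced via the same injection satisfy the hypothesis of Observation~\ref{obs:basic}(a). Therefore $f\rec{k}h\rec{k}g$.
\end{proof}

In the other direction, recoloring sequences give hosts. The \emph{ladder} of a $k$-recoloring sequence $f_0,\dots,f_r$ has a node $(i,c)$ carrying $f_i^{-1}(c)$ for all $0\le i\le r$ and $c\in[k]$. Each \emph{layer} $\{i\}\times[k]$ is a clique, and $(i,c)$ is adjacent to $(i+1,c)$. Moreover, if some vertex changes from color $c$ in $f_i$ to color $c'$ in $f_{i+1}$, then $(i,c)$ is adjacent to $(i+1,c')$.

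\begin{observation}\label{obs:ladder}
In a ladder, the nodes carrying a given vertex form a connected set with one node in each layer. The ladder has a path decomposition of width at most $k$ whose first and last bags are its first and last layers.
\end{observation}
\begin{proof}
The first statement is clear. To pass from layer $i$ to layer $i+1$, go through the colors $d$, each time adding $(i+1,d)$ to the bag and then removing $(i,d)$. If a vertex changes to color $c'$ in this step, begin with $d=c'$.
\end{proof}

\begin{definition}
A \emph{$k$-blueprint} of $G$ consists of
\begin{itemize}
\item a tree decomposition $(T,\{U_t\})$ of $G$,
\item for each tree node $t$, a $k$-list $\XX_t$ whose cliques have union $U_t$, and
\item for each edge $st$ of $T$, two colorings $f_{s,t},f_{t,s}\colon U_s\cap U_t\to[k]$ that are induced by $\XX_s$ and by $\XX_t$, respectively.
\end{itemize}
Its \emph{size} is $|V(T)|$. It is \emph{valid} if $f_{s,t}\rec{k}f_{t,s}$ in $\overline G[U_s\cap U_t]$ for every edge $st$ of $T$.
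\end{definition}

Unlike hosts, valid blueprints can always be made small.

\begin{lemma}\label{lem:small}
If an $n$-vertex graph has a valid $k$-blueprint, then it has one of size at most $4n^2+2n$.
\end{lemma}
\begin{proof}
Take a valid $k$-blueprint of minimum size, and assume that it has at least two tree nodes. A leaf whose bag is contained in the bag of its neighbor could be deleted. So every leaf has a vertex that occurs in no other bag. Hence $T$ has at most $n$ leaves and fewer than $n$ nodes of degree at least three. Its nodes of degree two form fewer than $2n$ paths.

Let $t$ have degree two, with neighbors $s$ and $s'$, and suppose that $U_t\subseteq U_s\cap U_{s'}$. Then the sets $U_s\cap U_t$, $U_t\cap U_{s'}$, and $U_s\cap U_{s'}$ all equal $U_t$. Lemma~\ref{lem:switch}, applied to $\XX_t$, gives a permutation $\pi$ with
\[
f_{s,t}\;\rec{k}\;f_{t,s}\;\rec{k}\;\pi\circ f_{t,s'}\;\rec{k}\;\pi\circ f_{s',t}.
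\]
We may then replace $t$ by an edge $ss'$ with the colorings $f_{s,t}$ and $\pi\circ f_{s',t}$. This contradicts minimality.

Thus the bag of each node of degree two contains a vertex that is missing from a neighboring bag. The bags containing a vertex form a subtree, so on each of the paths one vertex accounts for at most two such nodes. There are therefore at most $4n^2$ nodes of degree two.
\end{proof}

\begin{theorem}\label{thm:blueprint}
Let $k\ge2$. A graph $G$ has $\htw(G)\le k$ if and only if it has a valid $k$-blueprint. If this blueprint has size $b$ and its validity is witnessed by sequences with at most $r$ steps each, then $G$ has a host of treewidth at most $k$ with $\Oh(kb(r+1)+|E(G)|)$ nodes.
\end{theorem}
\begin{proof}
($\Rightarrow$) Let $(T,\{X_t\})$ be a smooth decomposition of width $k$ of a host. Let $\XX_t$ list the cliques $V_x$ for $x\in X_t$, and let $U_t$ be their union. The bags $U_t$ containing $v$ are those of the subtree $T_v$. Adjacent vertices are carried by a common node, so they lie in a common bag. Thus $(T,\{U_t\})$ is a tree decomposition of $G$.

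For an edge $st$ of $T$, number the $k$ nodes of $X_s\cap X_t$. Every $v\in U_s\cap U_t$ is carried by one of these nodes; color $v$ with its number. This coloring is induced by both $\XX_s$ and $\XX_t$, and we take it as both $f_{s,t}$ and $f_{t,s}$. The blueprint is valid.

($\Leftarrow$) We assemble a host from three kinds of pieces.
\begin{enumerate}
\item For each tree node $t$, take a clique $X_t$ of $k+1$ new nodes $x_{t,0},\dots,x_{t,k}$ that carry the cliques of $\XX_t$ in order.
\item For each edge $st$ of $T$, let $f_{s,t}$ and $f_{t,s}$ be induced via $\iota$ and $\kappa$. Take the ladder of a sequence from $f_{s,t}$ to $f_{t,s}$. For every color $c$, join the $c$-th node of its first layer to $x_{s,\iota(c)}$, and the $c$-th node of its last layer to $x_{t,\kappa(c)}$.
\item For each edge $uv$ of $G$, choose $t$ with $u,v\in U_t$. Add a node that carries $\{u,v\}$, and join it to a node of $X_t$ carrying $u$ and to a node of $X_t$ carrying $v$.
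\end{enumerate}
Conditions (R1) and (R3) hold by construction. For (R2), note that the nodes of $X_t$ carrying $v$ form a clique, which is nonempty exactly when $v\in U_t$. These tree nodes $t$ form a subtree. For each edge of that subtree, the ladder connects the two cliques through nodes carrying $v$, by Observation~\ref{obs:ladder}. Each node of the third kind that carries $v$ is adjacent to one of the cliques.

To bound the treewidth, use the sets $X_t$ as bags. For an edge $st$, start from $X_s$ and remove the node not used by $\iota$. Exchange the other nodes one at a time for those of the first layer, adding each new node before removing its neighbor in $X_s$. Continue with the path decomposition of the ladder, and reach $X_t$ symmetrically. All these bags have at most $k+1$ nodes. Each node of the third kind needs one further bag, of size at most $3\le k+1$. The bound on the number of nodes is immediate.
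\end{proof}

With about twice the width, validity is not needed.

\begin{lemma}\label{lem:double}
Let $k\ge2$. If $G$ has a $k$-blueprint of size $b$, valid or not, then it has a host of treewidth at most $2k-1$ with $(k+1)b+|E(G)|$ nodes.
\end{lemma}
\begin{proof}
Repeat the construction above, but replace the ladder of $st$ by all edges between $\{x_{s,\iota(c)}\mid c\in[k]\}$ and $\{x_{t,\kappa(c)}\mid c\in[k]\}$. Every vertex of $U_s\cap U_t$ is carried by a node of each of these two sets, so (R2) still holds. Their union is a bag of size $2k$, which we place between $X_s$ and $X_t$.
\end{proof}

\section{Finding a Representation}\label{sec:finding}

All our upper bounds now follow quickly.

\begin{proof}[Proof of Theorem~\ref{thm:size}(1)]
By Theorem~\ref{thm:blueprint} and Lemma~\ref{lem:small}, $G$ has a valid $k$-blueprint of size $\Oh(n^2)$. Lemma~\ref{lem:double} gives the first host. If $k\le3$, then Theorem~\ref{thm:three} provides sequences with $\Oh(n^2)$ steps, and Theorem~\ref{thm:blueprint} gives the second host.
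\end{proof}

\begin{lemma}\label{lem:upper}
Fix $k\ge2$. Deciding whether $\htw(G)\le k$ is in \PSPACE, and it is in \NP\ if $k\le3$. Moreover, some language in \NP\ contains every graph with $\htw(G)\le k$ and no graph with $\htw(G)>2k-1$.
\end{lemma}
\begin{proof}
A nondeterministic algorithm guesses a $k$-blueprint of size at most $4n^2+2n$. For each edge of its tree, it guesses a recoloring sequence with at most $k^n$ steps, storing only the current coloring and a counter. It uses polynomial space, and it is correct by Theorem~\ref{thm:blueprint} and Lemma~\ref{lem:small}. Savitch's theorem~\cite{Savitch} gives membership in \PSPACE. If $k\le3$, then $\Oh(n^2)$ steps suffice, so the algorithm can be run in nondeterministic polynomial time.

For the last statement, take the graphs that have a $k$-blueprint of size at most $4n^2+2n$, valid or not. This language is in \NP, and its members satisfy $\htw(G)\le2k-1$ by Lemma~\ref{lem:double}.
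\end{proof}

\section{Recognition Hardness}\label{sec:hard}

In Subsection~\ref{sec:tied}, we force a set of vertices to meet a common bag, which gives \NP-hardness. In Subsection~\ref{sec:reduction}, we force two such bags and read a recoloring sequence off the path between them. This completes the proof of Theorem~\ref{thm:main}. In Subsection~\ref{sec:anchors}, we make the reduction tolerate extra width. Throughout, $k$ is the width in the yes-case and $w\ge k$ is the width excluded in the no-case.

\subsection{Tied Sets}\label{sec:tied}

A set $Z\subseteq V(G)$ is \emph{$w$-tied} if every two nonadjacent vertices of $Z$ have $w+1$ pairwise nonadjacent common neighbors. Forcing a bag by many common neighbors is a standard device; it is used for the tree-independence number in~\cite{DFGKM}. For hosts it takes the following form.

\begin{lemma}\label{lem:tied}
Let $Z$ be $w$-tied. In every smooth decomposition of width $w$ of a host of $G$, some bag meets the models of all vertices of $Z$.
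\end{lemma}
\begin{proof}
By the Helly property, it suffices to show that $T_u$ and $T_v$ intersect for all $u,v\in Z$. Suppose that they do not. Then $u$ and $v$ are nonadjacent, and some edge $st$ of $T$ separates $T_u$ from $T_v$. For each common neighbor $z$ of $u$ and $v$, the subtree $T_z$ meets both, so it contains $st$. Hence $M_z$ meets $X_s\cap X_t$. This set has $w$ nodes, so it cannot meet $w+1$ pairwise disjoint models.
\end{proof}

\begin{lemma}\label{lem:np}
Fix $w\ge k\ge2$. From a graph $F$, one can construct in polynomial time a graph $G$ such that $\chi(F)\le k+1$ implies $\htw(G)\le k$, and $\htw(G)\le w$ implies $\chi(F)\le w+1$.
\end{lemma}
\begin{proof}
Start with the complement of $F$. For each edge $uv$ of $F$, add $w+1$ vertices that are adjacent only to $u$ and $v$. Then $V(F)$ is $w$-tied in the resulting graph $G$. If $\htw(G)\le w$, then by Lemma~\ref{lem:tied} the set $V(F)$ is covered by $w+1$ cliques of $G$. Hence $\chi(F)\le w+1$.

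Given a $(k+1)$-coloring of $F$, take a clique of $k+1$ nodes carrying the color classes, and let $x_v$ be the node carrying $v$. For each nonedge $uv$ of $F$, add a node that carries $\{u,v\}$ and is adjacent to $x_u$ and $x_v$. For each added vertex $z$ with neighbors $u,v$, add a path $x_u\,y\,y'\,x_v$ in which $y$ carries $\{u,z\}$ and $y'$ carries $\{v,z\}$. Conditions (R1)--(R3) hold. The new nodes can be covered by bags of size three, so the treewidth is at most $k$.
\end{proof}

\subsection{From Recoloring to Recognition}\label{sec:reduction}

\begin{lemma}\label{lem:reduction}
Fix $k$ and $w$ with $2\le k\le w\le2k-2$. From an $n$-vertex graph $F$ with $k$-colorings $\alpha$ and $\beta$, one can construct in polynomial time a graph $G$ with $n+\Oh(k)$ vertices, whose vertex set is a union of $3k+2w+2$ cliques, such that
\begin{enumerate}
\item if $\alpha\rec{k}\beta$, then $G$ has a host of pathwidth at most $k$, and
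\item if $G$ has a host $H$ of treewidth at most $w$, then $\alpha\rec{w}\beta$ in $\Oh(n\cdot|V(H)|)$ steps.
\end{enumerate}
\end{lemma}
\begin{proof}
First add to $F$ a new component that is a clique on $k$ vertices, and extend $\alpha$ and $\beta$ to it in the same way. Recoloring sequences of the old graph extend to the new one, and those of the new graph restrict to the old one. We keep the name $F$.

To construct $G$, start with the complement of $F$ and add the following pairwise nonadjacent vertices:
\begin{itemize}
\item $A=\{a_1,\dots,a_k\}$, where $a_c$ is adjacent to all of $\alpha^{-1}(c)$, and
\item $B=\{b_1,\dots,b_k\}$, where $b_c$ is adjacent to all of $\beta^{-1}(c)$.
\end{itemize}
Then add vertices $y_0,\dots,y_w$, each with neighborhood $V(F)\cup A$, and $z_0,\dots,z_w$, each with neighborhood $V(F)\cup B$. The classes of $\alpha$ and the $2k+2w+2$ added vertices cover $V(G)$ by cliques.

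\subparagraph{Part 1:}
Let $f_0,\dots,f_r$ be a $k$-recoloring sequence from $\alpha$ to $\beta$. By repeating terms, we may assume that $r>2w$ and that $f_i=\alpha$ and $f_{r-i}=\beta$ for $0\le i\le w$. Take the ladder of this sequence. For $0\le i\le w$ and $c\in[k]$, let the node $(i,c)$ also carry $a_c$ and $y_i$, and let the node $(r-i,c)$ also carry $b_c$ and $z_i$. Finally, for each nonedge $uv$ of $F$, add a node that carries $\{u,v\}$ and is adjacent to $(0,\alpha(u))$ and $(0,\alpha(v))$.

Each node carries a clique, and each edge of $G$ is carried by a node. The models of vertices of $F$ are connected by Observation~\ref{obs:ladder}. The models of $a_c$ and $b_c$ are paths, and those of $y_i$ and $z_i$ are layers. Thus we have a host of $G$. For each node added to the ladder, form a bag from that node and layer $0$, and put these bags in front of the path decomposition of the ladder. The width is at most $k$.

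\subparagraph{Part 2:}
The set $A\cup B$ is independent, so its models are $2k>w+1$ pairwise disjoint sets. In particular, $H$ has a smooth decomposition of width $w$. The sets $V(F)\cup A$ and $V(F)\cup B$ are $w$-tied. By Lemma~\ref{lem:tied}, some bag $X_0$ meets all models of the first set, and some bag $X_r$ meets all models of the second. These bags are different, since no bag meets all models of $A\cup B$. Let $X_0,\dots,X_r$ be the path of bags between them; note that $1\le r\le|V(H)|$.

For $i\in[r]$, put $S_i=X_{i-1}\cap X_i$. Every model of a vertex of $F$ meets $X_0$ and $X_r$, hence every $S_i$. Number the $w$ nodes of $S_i$, and let $g_i(v)$ be the number of a node of $S_i$ that carries $v$. Then $g_i$ is a $w$-coloring of $F$. Both $g_i$ and $g_{i+1}$ are induced by the $w$-list of the bag $X_i$. By Lemma~\ref{lem:switch}, we can renumber $S_2,\dots,S_r$ in turn so that $g_1\rec{w}g_r$ in at most $2r|V(F)|$ steps.

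Next we compare $g_1$ with $\alpha$. The $k$ disjoint models of $A$ all meet $X_0$, and $S_1$ omits only one node of $X_0$. So there is a color $c_0\in[k]$ such that every $a_c$ with $c\neq c_0$ is carried by a node of $S_1$. Let $\pi(c)$ be the number of such a node. These numbers are distinct, and we extend $\pi$ to an injection $[k]\to[w]$.

Let $c\neq c_0$. A vertex with $g_1(v)=\pi(c)$ is adjacent to $a_c$ in $G$, so it lies in the set $\alpha^{-1}(c)$, which is independent in $F$. We can therefore recolor all of $\alpha^{-1}(c)$ to $\pi(c)$, one vertex at a time. After doing so for all $c\neq c_0$, only vertices of $\alpha^{-1}(c_0)$ can have color $\pi(c_0)$, and we recolor that class too. This shows $g_1\rec{w}\pi\circ\alpha$ in at most $|V(F)|$ steps. Symmetrically, $g_r\rec{w}\rho\circ\beta$ for an injection $\rho\colon[k]\to[w]$. Altogether,
\[
\pi\circ\alpha\;\rec{w}\;\rho\circ\beta .
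\]

If $w>k$, Observation~\ref{obs:basic}(b) gives $\alpha\rec{w}\beta$. If $w=k$, then no vertex of the clique that we added to $F$ can ever be recolored. As $\alpha$ and $\beta$ agree on this clique and use all $k$ colors there, we have $\pi=\rho$. Applying $\pi^{-1}$ to the whole sequence gives $\alpha\rec{k}\beta$. In both cases the number of steps is $\Oh(n\cdot|V(H)|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds are in Lemma~\ref{lem:upper}. For $k\in\{2,3\}$, Lemma~\ref{lem:np} with $w=k$ is a reduction from $(k+1)$-colorability. For $k\ge4$, combine Theorem~\ref{thm:four} with Lemma~\ref{lem:reduction} for $w=k$.
\end{proof}

\subsection{Anchored Colors: Tolerating Extra Width}\label{sec:anchors}

Lemma~\ref{lem:reduction} already permits every $w\le2k-2$. To use this, we need instances of recoloring in which extra colors do not help.

\begin{lemma}\label{lem:robust}
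Fix a sufficiently large $k$, and let $w=\lfloor2k-k^{0.99}\rfloor$. From a graph $Q$ with $4$-colorings $\sigma$ and $\tau$, one can construct in polynomial time a graph $F$ with $\Oh(|V(Q)|)$ vertices and $k$-colorings $\alpha$ and $\beta$ such that
\begin{enumerate}
\item if $\sigma\rec{4}\tau$, then $\alpha\rec{k}\beta$, and
\item if $\alpha\rec{w}\beta$ in $r\ge1$ steps, then $\sigma\rec{4}\tau$ in at most $r|V(Q)|$ steps.
\end{enumerate}
\end{lemma}

The color of a vertex of $Q$ will be encoded by the position of a short window that slides through a subdivided $K_4$. In any $w$-coloring, some window ties up almost $k$ colors. Since $w$ is noticeably smaller than $2k$, the windows of adjacent vertices share a color, and this keeps them in different positions. The gadgets resemble the products of complete graphs used for hardness of approximate coloring, as in~\cite{BG}. The count in Claim~\ref{clm:heavy} is the usual argument that a large intersecting family has a common element; compare~\cite{HM}.

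\subparagraph{Construction.}
Put $q=\lfloor k^{1/80}\rfloor$, $m=\lfloor k/(q+1)\rfloor$, and $\mu=72\cdot24q$. For large $k$ we have $q\ge2$ and
\begin{equation}\label{eq:parameters}
m>\mu,\qquad m^2>72\,\mu\,w\,q^{72},\qquad 2(q-1)m>w+2 .
\end{equation}
Indeed, the two sides of the second inequality have orders $k^{158/80}$ and $k^{153/80}$, and $2(q-1)m=2k-\Oh(k^{79/80})$.

Let $\Theta$ arise from the complete graph on the \emph{branching nodes} $1,2,3,4$ by replacing each edge with a path of length $4q$. It has fewer than $24q$ nodes. A \emph{window} is a connected set of exactly $q$ nodes of $\Theta$. A \emph{blocker} is an inclusion-minimal set of nodes that meets every window. Two nodes are \emph{apart} if, for some branching node $\gamma$, one of them has distance less than $q$ from $\gamma$ and the other has distance more than $3q$ from $\gamma$.

\begin{claim}\label{clm:blocker}
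Every blocker $D$ has at most $72$ nodes.
\end{claim}
\begin{proof}
Each component of $\Theta-D$ has fewer than $q$ nodes. It thus contains at most one branching node, and has at most three neighbors in $D$. For $\omega\in D$, let $N_\omega$ consist of $\omega$ and the components adjacent to it. By minimality of $D$, the set $N_\omega$ contains a window. Each node lies in at most three sets $N_\omega$, so $q|D|\le3\cdot24q$.
\end{proof}

A \emph{slot} is a pair $(\omega,s)\in V(\Theta)\times[m]$; we say that it lies \emph{over} $\omega$. Slots $(\omega,s)$ and $(\omega',s')$ \emph{match} if $s=s'$ and $\omega,\omega'$ are apart. Each slot matches at most $24q$ slots. A \emph{card on} a blocker $D$ is a set consisting of exactly one slot over each node of $D$.

The graph $F$ has a vertex $(u,x)$ for each $u\in V(Q)$ and each card $x$ on each blocker. We write $F_u$ for the set of vertices with first coordinate $u$. There are two kinds of edges:
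\begin{itemize}
\item $(u,x)$ is adjacent to $(u,y)$ if $x\cap y=\emptyset$, and
\item for $uv\in E(Q)$, the vertex $(u,x)$ is adjacent to $(v,y)$ if no slot of $x$ matches a slot of $y$.
\end{itemize}
The number of cards depends only on $k$.

We regard $[q+1]\times[m]$ as a subset of the color set $[k]$. A \emph{pointer} is a map $\ell\colon[q+1]\to V(\Theta)$ whose image contains a window. An assignment of colors to $F_u$ \emph{follows} $\ell$ if each $(u,x)$ gets a color $(i,s)$ with $(\ell(i),s)\in x$. The definition of the edges gives the following fact.
\begin{itemize}
\item[$(*)$] Suppose that each $F_u$ follows a pointer $\ell_u$, and that for each $uv\in E(Q)$ every value of $\ell_u$ is apart from every value of $\ell_v$. Then the assignment is a $k$-coloring of $F$.
\end{itemize}

For each branching node $\gamma$, fix a path $W_\gamma$ with $q$ nodes that starts at $\gamma$. Fix a pointer $\lambda_\gamma$ that maps $[q]$ bijectively to $W_\gamma$ and maps $q+1$ to $\gamma$. Define $\alpha(u,x)=(i,s)$, where $i$ is the least index such that $x$ has a slot over $\lambda_{\sigma(u)}(i)$, and $(\lambda_{\sigma(u)}(i),s)$ is that slot. Such an index $i\le q$ exists because blockers meet $W_{\sigma(u)}$. Define $\beta$ from $\tau$ in the same way. For $\gamma\neq\gamma'$, all nodes of $W_\gamma$ are apart from all nodes of $W_{\gamma'}$. So $\alpha$ and $\beta$ are $k$-colorings by $(*)$.

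\begin{proof}[Proof of Lemma~\ref{lem:robust}(1)]
It suffices to treat the case that $\sigma$ and $\tau$ differ at a single vertex $u$, say $\sigma(u)=\gamma$ and $\tau(u)=\gamma'$. Let $P$ be the union of $W_\gamma$, $W_{\gamma'}$, and the path of length $4q$ between $\gamma$ and $\gamma'$. Then $P$ is a path, and all its nodes have distance more than $3q$ from the other two branching nodes. The neighbors of $u$ have colors other than $\gamma$ and $\gamma'$. By $(*)$, we keep a $k$-coloring as long as we change only $F_u$ and let it follow a pointer with values in $P$.

Two assignments that follow the same pointer can be turned into each other one vertex at a time, and all intermediate assignments follow that pointer. Call an index $i$ \emph{spare} for $\ell$ if the values of $\ell$ at the other indices contain a window. In that case some assignment follows $\ell$ without using any color $(i,s)$. This assignment also follows every pointer that differs from $\ell$ only at $i$. Hence we may change the value at a spare index to any node of $P$.

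It remains to turn $\lambda_\gamma$ into $\lambda_{\gamma'}$ by such changes. Send the spare index to the node of $P$ just ahead of the current window. The index of the rear node of that window then becomes spare. Repeating this slides the window from $W_\gamma$ to $W_{\gamma'}$. Next, giving the spare index the value of another index makes the latter spare. With the spare index as temporary storage, we can thus distribute the nodes of $W_{\gamma'}$ over the indices in any way. In particular, we reach $\lambda_{\gamma'}$.
\end{proof}

\subparagraph{Decoding.}
Let $f$ be any $w$-coloring of $F$, and let $u\in V(Q)$. By the color of a card $x$ we mean $f(u,x)$.

\begin{definition}
A color $c$ is \emph{anchored} at a slot $p$ if, for every set $Y$ of at most $\mu$ slots with $p\notin Y$, some card of color $c$ contains $p$ and is disjoint from $Y$. In this case $p$ is an \emph{anchor}. A node of $\Theta$ is \emph{heavy} if at least $(1-1/q)m$ anchors lie over it. A window is \emph{heavy} if all its nodes are heavy. All these notions depend on the pair $(f,u)$.
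\end{definition}

\begin{claim}\label{clm:anchor}
If $c$ is anchored at $p$, then every card of color $c$ contains $p$, and $c$ is anchored at no other slot.
\end{claim}
\begin{proof}
Suppose that a card $y$ of color $c$ does not contain $p$. As $|y|\le72\le\mu$, we may take $Y=y$. This gives two disjoint cards of color $c$, which are adjacent in $F$, a contradiction. For a slot $p'\neq p$, taking $Y=\{p'\}$ gives a card of color $c$ without $p'$. By the first statement, $c$ is not anchored at $p'$.
\end{proof}

\begin{claim}\label{clm:heavy}
There is a heavy window.
\end{claim}
\begin{proof}
Otherwise the nodes that are not heavy meet every window, so they contain a blocker $D$. Over each node of $D$ there are more than $m/q$ slots that are not anchors. By Claim~\ref{clm:blocker}, at least $m^{|D|}/q^{72}$ cards on $D$ contain no anchor. By Claim~\ref{clm:anchor}, their colors are not anchored at any slot.

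Let $c$ be such a color, and fix a card $x$ of color $c$. For each $p\in x$ there is a set $Y_p$ of at most $\mu$ slots, with $p\notin Y_p$, that meets every card of color $c$ containing $p$. Every card of color $c$ meets $x$. It therefore contains two distinct slots $p\in x$ and $p'\in Y_p$. There are at most $72\mu$ such pairs, and each lies in at most $m^{|D|-2}$ cards on $D$. Summing over the colors, we obtain
\[
m^{|D|}/q^{72}\;\le\; w\cdot72\mu\cdot m^{|D|-2},
\]
which contradicts~\eqref{eq:parameters}.
\end{proof}

\begin{claim}\label{clm:start}
The window $W_{\sigma(u)}$ is heavy for $(\alpha,u)$, and $W_{\tau(u)}$ is heavy for $(\beta,u)$.
\end{claim}
\begin{proof}
By symmetry we consider $\alpha$. Let $W=W_{\sigma(u)}$, $i\in[q]$, $\omega=\lambda_{\sigma(u)}(i)$, and $s\in[m]$. All windows have the same size, so $(V(\Theta)\setminus W)\cup\{\omega\}$ meets every window. This set contains a blocker $D$, and necessarily $D\cap W=\{\omega\}$. Every card on $D$ that contains $(\omega,s)$ has color $(i,s)$. Since $m>\mu$, its other slots can be chosen outside any given set of at most $\mu$ slots. Hence $(\omega,s)$ is an anchor.
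\end{proof}

For each window, fix one of its nodes and a branching node nearest to it. We call this branching node the \emph{value} of the window. The value of $W_\gamma$ is $\gamma$.

\begin{claim}\label{clm:different}
Let $f$ and $f'$ be $w$-colorings of $F$ that differ on at most one vertex, and let $uv\in E(Q)$. If $W$ is heavy for $(f,u)$ and $W'$ is heavy for $(f',v)$, then $W$ and $W'$ have different values.
\end{claim}
\begin{proof}
By Claim~\ref{clm:anchor}, at least $(q-1)m$ colors are anchored over $W$ for $(f,u)$, and at least as many over $W'$ for $(f',v)$. By~\eqref{eq:parameters}, these two sets of colors have at least three colors in common. At most two color classes differ between $f$ and $f'$. So some common color $c$ has the same class in both. Let $p$ and $p'$ be its anchors over $W$ and $W'$.

Suppose that $p$ and $p'$ do not match. Choose a card $x$ with $f(u,x)=c$ that avoids the at most $24q$ slots matching $p'$. Let $Y$ be the set of slots that match a slot of $x$. Then $|Y|\le72\cdot24q=\mu$ and $p'\notin Y$. Hence some card $y$ with $f'(v,y)=c$ is disjoint from $Y$. Now $(u,x)$ and $(v,y)$ are adjacent and both have color $c$ under $f$, a contradiction.

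Thus a node of $W$ is apart from a node of $W'$; let $\gamma$ be a branching node that witnesses this. Windows have diameter less than $q$. So all nodes of one window have distance less than $2q$ from $\gamma$, and that window has value $\gamma$. All nodes of the other window have distance more than $2q$ from $\gamma$. Every node is within distance $2q$ of some branching node, so the value of the other window is not $\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:robust}(2)]
Let $\alpha=f_0,\dots,f_r=\beta$ be a $w$-recoloring sequence. For each $i$ and each $u\in V(Q)$, choose a heavy window for $(f_i,u)$ by Claim~\ref{clm:heavy}, and let $\psi_i(u)$ be its value. By Claim~\ref{clm:start}, we can arrange that $\psi_0=\sigma$ and $\psi_r=\tau$. By Claim~\ref{clm:different}, we have $\psi_i(u)\neq\psi_j(v)$ whenever $uv\in E(Q)$ and $|i-j|\le1$. So each $\psi_i$ is a $4$-coloring of $Q$, and Observation~\ref{obs:basic}(a) turns $\psi_i$ into $\psi_{i+1}$ in at most $|V(Q)|$ steps.
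\end{proof}

We can now prove the remaining statements from the introduction. Choose $k_0$ so that, for all $k\ge k_0$, Lemma~\ref{lem:robust} applies and $k\le\lfloor2k-k^{0.99}\rfloor\le2k-2$.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The first statement is part of Lemma~\ref{lem:upper}. For the second, start from an instance $(Q,\sigma,\tau)$ of $4$-recoloring, which is \PSPACE-hard by Theorem~\ref{thm:four}. Apply Lemma~\ref{lem:robust} and then Lemma~\ref{lem:reduction}, with $w=\lfloor2k-k^{0.99}\rfloor$. If $\sigma\rec{4}\tau$, the resulting graph has a host of pathwidth at most $k$. Otherwise it has no host of treewidth at most $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}(2)]
Apply Lemma~\ref{lem:reduction} with $w=k$ to the instances from the second part of Theorem~\ref{thm:four}. The resulting graph has $n=\Oh(N^2)$ vertices and a host of pathwidth at most $k$. Every host $H$ of treewidth at most $k$ yields a recoloring sequence with $\Oh(N^2|V(H)|)$ steps. Hence $|V(H)|=\Omega(2^N/N^2)=2^{\Omega(\sqrt n)}$.

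For $k\ge k_0$, start from the instances with four colors and apply Lemma~\ref{lem:robust} first. Then a host of treewidth at most $2k-k^{0.99}$ yields a $4$-recoloring sequence with $\Oh(N^4|V(H)|)$ steps, and the same bound follows.
\end{proof}

\section{Concluding Remarks and Open Problems}

Our reductions separate small pathwidth from large treewidth. They therefore apply to every class of hosts in between.

\begin{corollary}\label{cor:sandwich}
Let $k\ge4$, and let $\mathcal H$ be a class that contains all graphs of pathwidth at most $k$. Suppose that all graphs in $\mathcal H$ have treewidth at most $k$, or that $k\ge k_0$ and they all have treewidth at most $2k-k^{0.99}$. Then deciding whether a graph has a host in $\mathcal H$ is \PSPACE-hard.
\end{corollary}

For example, this covers hosts of branchwidth at most $b$ for all large $b$. That class contains all graphs of treewidth at most $b-1$, and its members have treewidth at most $3b/2$~\cite{RS}.

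Any representation becomes proper if we attach a private leaf to each model, as observed for trees in~\cite{CGHK}. This keeps the treewidth at most $k$. Hence the classification in Theorem~\ref{thm:main} also holds for the graphs that are proper $H$-graphs for some $H$ of treewidth at most $k$.

Beyond the threshold of Theorem~\ref{thm:gap}, the problem is still hard in the usual sense. For $t\ge3$, it is \NP-hard to distinguish $\chi\le t$ from $\chi>2t-2$~\cite{BG}. By Lemma~\ref{lem:np}, it is thus \NP-hard to distinguish $\htw(G)\le k$ from $\htw(G)>2k-1$ for every $k\ge2$. A recent preprint~\cite{OpenAI} shows that it is \NP-hard to distinguish $3$-colorable graphs from graphs whose independent sets all have fewer than $\delta n$ vertices, for every fixed $0<\delta<1/3$. Given that result, Lemma~\ref{lem:np} makes it \NP-hard to distinguish $\htw(G)\le2$ from $\htw(G)>w$ for every constant $w\ge2$.

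We determine the threshold only asymptotically: for large $k$, our proof does not cover $2k-k^{0.99}<w\le2k-2$, and for small $k$ it treats only $w=k$. By Lemma~\ref{lem:reduction}, any \PSPACE-hardness result for recoloring with $k$ versus $w$ colors in the missing range carries over to hosts. We have also not classified hosts of pathwidth at most three. Finally, our argument needs all separators along the way to be small, so it does not apply to $K_t$-minor-free hosts with $t\ge5$. It would be interesting to know for which $t$ their recognition problem is in \NP.

\begin{thebibliography}{99}

\bibitem{Beyond} D. A\u{g}ao\u{g}lu \c{C}a\u{g}{\i}r{\i}c{\i}, O. \c{C}a\u{g}{\i}r{\i}c{\i}, J. Derbisz, T.~A. Hartmann, P. Hlin\v{e}n\'y, J. Kratochv\'il, T. Krawczyk, and P. Zeman. Recognizing $H$-graphs -- beyond circular-arc graphs. In \emph{MFCS}, 2023. arXiv:2212.05433.

\bibitem{BHT} M. Bir\'o, M. Hujter, and Zs. Tuza. Precoloring extension. I. Interval graphs. \emph{Discrete Math.}, 100:267--279, 1992.

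\bibitem{Bodlaender} H.~L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.}, 25:1305--1317, 1996.

\bibitem{BGT} H.~L. Bodlaender, J. Gustedt, and J.~A. Telle. Linear-time register allocation for a fixed number of registers. In \emph{SODA}, 1998.

\bibitem{BC} P. Bonsma and L. Cereceda. Finding paths between graph colourings: PSPACE-completeness and superpolynomial distances. \emph{Theoret. Comput. Sci.}, 410:5215--5226, 2009.

\bibitem{BG} J. Brakensiek and V. Guruswami. New hardness results for graph and hypergraph colorings. In \emph{CCC}, 2016.

\bibitem{Cereceda} L. Cereceda. \emph{Mixing Graph Colourings}. PhD thesis, London School of Economics, 2007.

\bibitem{CHJ} L. Cereceda, J. van den Heuvel, and M. Johnson. Finding paths between 3-colorings. \emph{J. Graph Theory}, 67:69--82, 2011.

\bibitem{CGHK} S. Chaplick, P.~A. Golovach, T.~A. Hartmann, and D. Knop. Recognizing proper tree-graphs. In \emph{IPEC}, 2020. arXiv:2011.11670.

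\bibitem{CTVZ} S. Chaplick, M. T\"opfer, J. Voborn\'ik, and P. Zeman. On $H$-topological intersection graphs. \emph{Algorithmica}, 83, 2021. arXiv:1608.02389.

\bibitem{DFGKM} C. Dallard, F.~V. Fomin, P.~A. Golovach, T. Korhonen, and M. Milani\v{c}. Computing tree decompositions with small independence number. In \emph{ICALP}, 2024. arXiv:2207.09993.

\bibitem{DMS} C. Dallard, M. Milani\v{c}, and K. \v{S}torgel. Treewidth versus clique number. II. Tree-independence number. \emph{J. Combin. Theory Ser. B}, 164, 2024. arXiv:2111.04543.

\bibitem{Gavril} F. Gavril. The intersection graphs of subtrees in trees are exactly the chordal graphs. \emph{J. Combin. Theory Ser. B}, 16:47--56, 1974.

\bibitem{HM} A.~J.~W. Hilton and E.~C. Milner. Some intersection theorems for systems of finite sets. \emph{Quart. J. Math.}, 18:369--384, 1967.

\bibitem{HOcover} S. Hirahara and N. Ohsaka. Optimal PSPACE-hardness of approximating set cover reconfiguration. In \emph{ICALP}, 2024.

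\bibitem{HOcsp} S. Hirahara and N. Ohsaka. Optimal PSPACE-hardness of approximating $q$-CSP reconfiguration. arXiv:2607.28099, 2026.

\bibitem{Kratochvil} J. Kratochv\'il. String graphs. II. Recognizing string graphs is NP-hard. \emph{J. Combin. Theory Ser. B}, 52:67--78, 1991.

\bibitem{KM} J. Kratochv\'il and J. Matou\v{s}ek. String graphs requiring exponential representations. \emph{J. Combin. Theory Ser. B}, 53:1--4, 1991.

\bibitem{Lee} J.~R. Lee. Separators in region intersection graphs. In \emph{ITCS}, 2017.

\bibitem{OpenAI} OpenAI. Hardness of finding large independent sets in three-colorable graphs. Preprint, github.com/openai/math, September 2026.

\bibitem{RS} N. Robertson and P.~D. Seymour. Graph minors. X. Obstructions to tree-decomposition. \emph{J. Combin. Theory Ser. B}, 52:153--190, 1991.

\bibitem{RTL} D.~J. Rose, R.~E. Tarjan, and G.~S. Lueker. Algorithmic aspects of vertex elimination on graphs. \emph{SIAM J. Comput.}, 5:266--283, 1976.

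\bibitem{Savitch} W.~J. Savitch. Relationships between nondeterministic and deterministic tape complexities. \emph{J. Comput. System Sci.}, 4:177--192, 1970.

\bibitem{SSS} M. Schaefer, E. Sedgwick, and D. \v{S}tefankovi\v{c}. Recognizing string graphs in NP. \emph{J. Comput. System Sci.}, 67:365--380, 2003.

\bibitem{Scheffler} P. Scheffler. What graphs have bounded tree-width? \emph{Rostock. Math. Kolloq.}, 41:31--38, 1990.

\bibitem{Thorup} M. Thorup. All structured programs have small tree width and good register allocation. \emph{Inform. and Comput.}, 142:159--181, 1998.

\end{thebibliography}

\end{document}
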